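\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\pf}{\noindent\textit{Proof}. }
\newcommand{\epf}{$\quad\square$\par\medskip}
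\title{\bf Stability conditions on the total spaces of\\ $K3$ and Abelian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective threefold fibered over $\mathbb{P}^1$ in $K3$ or Abelian surfaces, with arbitrary singular fibers. We prove that every stability condition in the distinguished component for the category of objects supported on fibers extends to the whole derived category, once the volume of the base is large. The extensions form an open subset of $\Stab(X)$ which is homotopy equivalent to that component. For Calabi-Yau threefolds whose fibers are $K3$ surfaces with at worst rational double points, we obtain stability conditions at which the fiber is arbitrarily small, and we show that fiberwise Fourier-Mukai transforms identify the distinguished components.
\end{abstract}

\section{Introduction}

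The space of stability conditions on a projective Calabi-Yau threefold is expected to contain the universal cover of its stringy K\"ahler moduli space. In~\cite{To}, Y.~Toda studied a local model of this space, in which the derived category is replaced by the category of objects supported on a fiber of a Calabi-Yau fibration. For a smooth $K3$ fibration over a formal disc he found a covering of a period domain with hyperplanes removed. The aim of this paper is to prove that, for $K3$ and Abelian fibrations, this model describes an actual open subset of the space of stability conditions on the projective threefold.

\vspace{3mm}

Throughout, $X$ is a smooth complex projective threefold and
$$f\colon X\longrightarrow S=\mathbb{P}^1$$
is a morphism whose general fiber is a $K3$ surface or an Abelian surface. Nothing is assumed about the singular fibers. This includes every fibration over a curve of a Calabi-Yau threefold with $H^1(\oO_X)=0$. Let $D(X/S)\subset D(X)$ consist of the objects supported on finitely many fibers. It is the direct sum, over all fibers, of the categories of~\cite{To}. Let $\nN(X/S)$ be the image of its Grothendieck group in the numerical Grothendieck group $\nN(X)$. We write $\Stab(X/S)$ and $\Stab(X)$ for the spaces of stability conditions with the support property for these two lattices.

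Put $L=f^*\oO(1)$, and $T_sE=E\otimes\oO_{X_s}$ for $s\in S$. For a homomorphism $Z\colon\nN(X)\to\C$ and $z\in\C$ we put
$$Z'(E)=Z(T_sE),\qquad Z_z=Z-zZ'.$$
Passing from $Z$ to $Z_{ia}$ multiplies the Chern character by $e^{-iaF}$, where $F$ is the class of a fiber. So it adds $a$ to the volume of the base. The region where the base is large is the open set
$$U=\{\sigma=(Z,\pP)\in\Stab(X)\mid \sigma\text{ has a mass-Hom bound},\ \|Z'\|_\sigma<\tfrac14,\ d(\sigma,\sigma\otimes L)<\tfrac14\}.$$
The terms are recalled in Section 2. We will see that restriction to $D(X/S)$ defines a map $\theta\colon U\to\Stab(X/S)$, and that $U$ contains large volume stability conditions constructed by C.~Li~\cite{Li}. Fix one of them, $\sigma^0$. We denote by
$$U^\circ\subset\Stab^\dagger(X),\qquad \Stab^\circ(X/S)$$
the connected components of $U$, $\Stab(X)$ and $\Stab(X/S)$ through $\sigma^0$ and $\theta(\sigma^0)$. Our main result is the following.

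\begin{thm}\label{main}
(i) Let $\tau\in\Stab^\circ(X/S)$, and let $Z\colon\nN(X)\to\C$ be any extension of its central charge. For $a\gg0$ there is a unique $\sigma\in U$ with central charge $Z_{ia}$ and $\theta(\sigma)=\tau$. It lies in $U^\circ$. The lower bound for $a$ is uniform on compact sets of pairs $(\tau,Z)$.

(ii) We have $U^\circ=\theta^{-1}(\Stab^\circ(X/S))$, and $\theta\colon U^\circ\to\Stab^\circ(X/S)$ is a surjective homotopy equivalence.
\end{thm}

The theorem becomes explicit under the following assumption:
$$(\star)\quad \omega_X\text{ is trivial, and every fiber is a }K3\text{ surface with at worst rational double points.}$$
Let $M=\Z\oplus N\oplus\Z$ with the Mukai pairing, where $N$ is the image of $\Pic(X)$ in the N\'eron-Severi group of a general fiber. In Section 6 we define the period domain $\pP^+(X/S)\subset M_\C$ and the complement $\pP_0^+(X/S)$ in it of a locally finite set of hyperplanes, which come from the $(-2)$-classes on all the fibers.

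\begin{thm}\label{cover}
Assume $(\star)$. The central charge maps $\Stab^\circ(X/S)$ to $\pP^+(X/S)$, and it is a surjective covering map over $\pP_0^+(X/S)$. In particular, if $\beta,\omega$ are $\R$-divisors on $X$ such that the restriction of $e^{\beta+i\omega}$ to a fiber lies in $\pP^+_0(X/S)$, then for all $a\gg0$
$$E\longmapsto-\int_X e^{-\beta-i(\omega+aF)}\ch(E)\sqrt{\td_X}$$
is the central charge of a point of $\Stab^\dagger(X)$.
\end{thm}

For instance, let $X$ be a general hypersurface of bidegree $(2,4)$ in $\mathbb{P}^1\times\mathbb{P}^3$, and let $H$ be the hyperplane class of $\mathbb{P}^3$. Then one can take $\beta+i\omega=tH$ for every $t$ in the upper half plane outside a discrete set.

The domain $\pP^+(X/S)$ has many cusps. They correspond to the dual fibrations of T.~Bridgeland and A.~Maciocia~\cite{BrM}, which are moduli spaces of stable sheaves on the fibers. Mirror symmetry predicts that their large volume limits all belong to one K\"ahler moduli space. We prove the corresponding statement for stability conditions.

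\begin{thm}\label{FM}
Assume $(\star)$. Let $\widehat X\to S$ be a $K3$ fibration on a smooth projective threefold, and let $\Phi\colon D(\widehat X)\to D(X)$ be an equivalence with kernel on $\widehat X\times_SX$. Suppose that all $\Phi(\oO_x)$ are Gieseker stable sheaves for some fixed polarization, as is the case in~\emph{\cite{BrM}}. Then $\Phi(\Stab^\dagger(\widehat X))=\Stab^\dagger(X)$.
\end{thm}

We also obtain an inequality of Bogomolov-Gieseker type for $\ch_3$ of fiberwise semistable complexes, with a constant independent of the class (Corollary~\ref{BG}). We make no claim about the part of $\Stab^\dagger(X)$ outside $U^\circ$.

\vspace{3mm}

Let us compare these results with earlier work. Stability conditions exist on all projective varieties by~\cite{Li,LLL}, and they have the full support property by~\cite{Ch}. For threefolds with trivial canonical bundle, the preprint~\cite{OA} realizes the central charge of Theorem~\ref{cover} at large volume. In these constructions the volume is large in every direction, including the fiber. The theory of stability conditions in families~\cite{BLM} allows small fibers, but it does not give stability conditions on the total space. For the product of a variety and a curve, Y.~Liu~\cite{Liu} extends stability conditions from the fiber, and U.~Dutta~\cite{Du} applies this to free quotients of the product of a $K3$ surface and an elliptic curve. This method uses the projection onto the fiber, which does not exist for a non-constant family. For general fibered threefolds, H.~Sun~\cite{Su} proposed a construction which depends on a conjectural inequality, and proved that inequality for $\mathbb{P}^2$-bundles.

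\vspace{3mm}

Our proof is a continuity argument starting from $\sigma^0$. Every $\sigma\in U$ has a deformation $\sigma_{ia}$ with central charge $Z_{ia}$, for all $a\ge0$. The key point is the identity
\begin{equation}\label{key}
\lim_{a\to\infty}\|W\|_{\sigma_{ia}}=\|W|_{\nN(X/S)}\|_{\theta(\sigma)}\qquad(\sigma\in U^\circ).
\end{equation}
It implies that, after enlarging the base, one can deform $\sigma$ by an amount which depends only on $\theta(\sigma)$. The difficulty in (\ref{key}) comes from semistable objects whose mass is much larger than that of their restriction to a general fiber. Numerically they look like objects of $D(X/S)$, but they need not be supported on fibers. After the preparations of Section 3, a sequence of such objects defines in the limit a real valued dimension function on the derived category of a very general fiber. In Section 4 we show that this function satisfies the same support inequality as a semistable object. This is the step which needs the fiber to be a $K3$ or Abelian surface. Theorem~\ref{main} is proved in Section 5, and Theorems~\ref{cover} and~\ref{FM} in Section 6.

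\subsection*{Notations and Conventions}
We write $D(X)$ for the bounded derived category of coherent sheaves. All functors are derived. We put $\hom=\dim\Hom$ and $\hom^*(G,E)=\sum_j\hom(G,E[j])$. We abbreviate Harder-Narasimhan to HN. The Mukai pairing on a $K3$ or Abelian surface is $(v,w)=-\chi(v,w)$.

\section{Background on stability conditions}

\subsection*{Masses and deformations}
For a stability condition $\sigma=(Z,\pP)$ in the sense of~\cite{Br1}, we denote by $m_\sigma(E)$ the mass of $E$, by $\phi^\pm_\sigma(E)$ its extremal phases, and by $E_{>\phi}\to E\to E_{\le\phi}$ its truncation triangle. The distance $d(\sigma,\tau)$ is the supremum of $|\phi_\sigma^\pm(E)-\phi^\pm_\tau(E)|$. For a linear form $W$ on the lattice we put
$$\|W\|_\sigma=\sup_{E\text{ semistable}}\frac{|W(E)|}{|Z(E)|}=\sup_{E\ne0}\frac{|W(E)|}{m_\sigma(E)}.$$
The support property says that this is always finite. We use three standard facts.

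\begin{itemize}
\item[(S1)] The map $\sigma\mapsto Z$ is a local homeomorphism, and $\|\cdot\|_\sigma$ is continuous in $\sigma$. A path of central charges can be lifted as long as the norms $\|\cdot\|_{\sigma_t}$ stay bounded. (\cite[Theorem 7.1]{Br1}, \cite[Appendix A]{BMS}.)
\item[(S2)] Along a real analytic path, $m(E)$ and $\phi^\pm(E)$ are continuous, and the HN filtration of $E$ is locally constant outside a locally finite set of parameters. This follows from the wall and chamber structure. (\cite[Section 9]{Br2}.)
\item[(S3)] Suppose that $\sigma_1,\sigma_2$ have the same central charge, and that for all $\phi$ we have $\pP_1(\phi)\subset\pP_2((\phi-1,\phi+1))$ and $\pP_2(\phi)\subset\pP_1((\phi-1,\phi+1))$. Then $\sigma_1=\sigma_2$. This is what the proof of~\cite[Lemma 6.4]{Br1} shows.
\end{itemize}

By (S2), masses and phases can be estimated by differentiating $\log Z_t(A)$ for the HN factors $A$. For example, the distance between the ends of an analytic path is at most $\frac1\pi\int\|\dot Z_t\|_{\sigma_t}dt$.

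\begin{lem}\label{def}
If $\|W\|_\sigma<1$, then the segment $Z+tW$, $0\le t\le1$, lifts to a path $\sigma_t$ starting at $\sigma$, and $m_{\sigma_t}\ge(1-t\|W\|_\sigma)m_\sigma$.
\end{lem}
\pf As long as the lift exists, put $g(t)=\exp(-\int_0^t\|W\|_{\sigma_r}dr)$. Then $m_{\sigma_t}\ge g(t)m_\sigma$ by (S2). Hence $\|W\|_{\sigma_t}\le\|W\|_\sigma/g(t)$, that is, $\dot g\ge-\|W\|_\sigma$. This proves the inequality, and (S1) gives the lift. \epf

\subsection*{The distinguished component}
A stability condition is \textit{geometric} if all skyscraper sheaves are stable of phase one. Following~\cite{HR}, we say that $\sigma$ has a \textit{mass-Hom bound} if for each object $G$ there is a constant $C_G$ with
$$\hom^*(G,E)\le C_G\,m_\sigma(E)\quad\text{for all }E.$$
It is equivalent to ask this for $\hom$, since only boundedly many degrees occur when $E$ is semistable. By Serre duality, $\hom^*(E,G)$ then satisfies a bound of the same kind. The property is constant on connected components. It implies the support property for the numerical Grothendieck group~\cite[Theorem A]{Ch}.

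\begin{thm}\label{Li}\emph{\bf\cite{Li,LLL,Ch,CF}}
Let $H$ be a very ample divisor on $X$. For every $\varepsilon>0$ there is a geometric $\sigma\in\Stab(X)$ with a mass-Hom bound and with $d(\sigma,\sigma\otimes\oO(H))<\varepsilon$. These stability conditions can be taken in one connected component $\Stab^\dagger(X)$, which is independent of $H$.
\end{thm}
They are restrictions of stability conditions on a projective space. For the existence and the mass-Hom bound see~\cite[Theorems 1.1 and 1.3]{LLL}, and for the component see~\cite[Theorem E]{Ch}. The bound on the distance is inherited from the projective space; see~\cite[Theorem 2.4]{CF} and~\cite[Proposition 4.3]{Ch}.

\subsection*{Stability conditions on $K3$ and Abelian surfaces}
Let $Y$ be a projective $K3$ or Abelian surface. A geometric stability condition on $Y$ is determined by its central charge, and all of them lie in one component $\Stab^\dagger(Y)$. On this component the real and imaginary parts of the central charge span a positive definite plane in $\nN(Y)_\R$. (See~\cite{Br2,De}.)

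\begin{thm}\label{moduli}\emph{\bf\cite{BM2,MYY,Yo}}
Let $\tau=(Z,\pP)\in\Stab^\dagger(Y)$, and let $v\in\nN(Y)$ be primitive with $v^2\ge6$.

(i) Every class of positive square is the class of a $\tau$-semistable object.

(ii) If $\tau$ lies on no wall for $v$, then the $\tau$-stable objects of class $v$ and of a fixed phase form a non-empty irreducible smooth projective variety $M_\tau(v)$, which has a twisted universal family.

(iii) Suppose that the lattice $\{w\mid Z(w)\in\R Z(v)\}$ has rank two, and that no object of class $v$ is $\tau$-stable. Then there is a $\tau$-semistable object $A$ with $Z(A)\in\R_{>0}Z(v)$ and $(v,[A])\le1$.
\end{thm}
Part (iii) is a weak form of the classification of totally semistable walls. Such a wall has an isotropic class $w$ with $(v,w)=1$, or an effective spherical class $w$ with $(v,w)<0$. For $K3$ surfaces see~\cite[Theorem 2.15, Proposition 5.5, Theorem 5.7]{BM2}. For Abelian surfaces see~\cite{MYY} and~\cite[Proposition 3.27]{Yo}.

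\section{Enlarging the base}

In this section the type of the fibers plays no role. We have $T_s(E\otimes L)\cong T_sE$ and a triangle
\begin{equation}\label{tri}
E\otimes L^{-1}\longrightarrow E\longrightarrow T_sE.
\end{equation}
Thus $Z'$ is invariant under $\otimes L$ and vanishes on $\nN(X/S)$, and $\sigma\otimes L$ has central charge $Z-Z'$. We also have $\Hom(T_sG[-1],E)\cong\Hom(G,T_sE)$.

\subsection*{Restriction to the fibers}

\begin{lem}\label{U}
The set $U$ is open and closed in $\{\sigma\in\Stab(X)\mid\|Z'\|_\sigma<\frac14\}$. It contains the stability conditions of Theorem~\ref{Li} for small $\varepsilon$.
\end{lem}
\pf If $\|Z'\|_\sigma<\frac14$, then Lemma~\ref{def} lifts $Z_b$, $0\le b\le1$, to a path $\sigma_b$ with $\|Z'\|_{\sigma_b}<\frac13$. So $d(\sigma,\sigma_1)<\frac14$. By (S3), the condition $d(\sigma,\sigma\otimes L)<\frac14$ is equivalent to $\sigma_1=\sigma\otimes L$. This is open and closed, since both sides are continuous in $\sigma$ and have the same central charge.

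Each of $L^{\pm1}$ is a direct summand of a bounded complex in non-positive degrees whose terms are sums of sheaves $\oO(-jH)$, say with $|j|\le k$. For $\sigma$ as in Theorem~\ref{Li} this gives $\phi^-(E\otimes L^{\pm1})\ge\phi^-(E)-k\varepsilon$, hence $d(\sigma,\sigma\otimes L)\le k\varepsilon$. Take $k\varepsilon<1/40$. If $E$ is semistable, then both numbers $Z(E\otimes L^{\pm10})/Z(E)=1\pm10Z'(E)/Z(E)$ have argument in $(-\pi/4,\pi/4)$. Hence $\|Z'\|_\sigma\le1/10$. \epf

The first inequality in (ii) below is the Bayer property of~\cite{Li}.

\begin{lem}\label{res}
Let $\sigma\in\Stab(X)$ satisfy $d(\sigma,\sigma\otimes L)<1$.

(i) We have $\phi^-(T_sE)\ge\phi^-(E)$ and $\phi^+(T_sE)\le\phi^+(E)+1$. In particular $\Imm(Z'(E)/Z(E))\ge0$ if $E$ is semistable.

(ii) For $n\ge0$ we have $\phi^-(E\otimes L^n)\ge\phi^-(E)$ and $\phi^-(E\otimes L^{-n})\ge\phi^-(E)-1$. Similarly $\phi^+(E\otimes L^{-n})\le\phi^+(E)$ and $\phi^+(E\otimes L^{n})\le\phi^+(E)+1$.

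(iii) If $E$ is supported over a finite set $B\subset S$, then so are its HN factors.
\end{lem}
\pf Part (i) follows from (\ref{tri}) for $E$ and for $E\otimes L$. Part (ii) follows from (i) by applying (\ref{tri}) repeatedly. For (iii), let $s\notin B$. Then $T_s(E_{>\phi})\cong T_s(E_{\le\phi})[-1]$. By (i) this object lies in both $\pP(>\phi)$ and $\pP(\le\phi)$, so it is zero. \epf

By (iii), the categories $\pP(\phi)\cap D(X/S)$ define a point $\theta(\sigma)\in\Stab(X/S)$. The map $\theta$ is continuous, because it does not increase $d$.

\subsection*{The deformation $\sigma_z$}
The inequality in (ii) below is an analogue of the quadratic inequality of~\cite{Liu} for products. The induction used to prove it is the one of~\cite[Appendix A]{BMS}.

\begin{prop}\label{flow}
Let $\sigma=(Z,\pP)\in U$. The family $Z_z$, $\Imm z\ge0$, lifts to a continuous family $\sigma_z$ with $\sigma_0=\sigma$, $\sigma_{z+1}=\sigma_z\otimes L$ and $\theta(\sigma_z)=\theta(\sigma)$. Moreover:

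(i) The mass of any object is non-decreasing in $\Imm z$, and $\sigma_{ia}\in U$ for $a\ge0$.

(ii) If $E$ is $\sigma_z$-semistable, then $\kappa(E)=Z'(E)/Z_z(E)$ satisfies
$$\Imm\kappa(E)\ge(\Imm z)\,|\kappa(E)|^2.$$
In particular $\|Z'\|_{\sigma_z}\le1/\Imm z$.
\end{prop}
\pf Write $z=b+ia$. We constructed $\sigma_b$ for $0\le b\le1$ in Lemma~\ref{U}. We extend it to $b\in\R$ by $\sigma_{b+1}=\sigma_b\otimes L$. Then $\|Z'\|_{\sigma_b}<\frac13$ for all $b$.

Suppose that the lift exists on a horizontal strip adjacent to the real line, and that $\|Z'\|_{\sigma_z}\le1$ there. Uniqueness of lifts gives $\sigma_{z+1}=\sigma_z\otimes L$. So $d(\sigma_z,\sigma_z\otimes L)\le1/\pi$, and Lemma~\ref{res} applies to $\sigma_z$. Away from walls we get
\begin{equation}\label{dm}
\frac{\partial}{\partial a}m_{\sigma_z}(E)=\sum_A m_{\sigma_z}(A)\Imm\kappa(A)\ge0,
\end{equation}
where $A$ runs over the HN factors of $E$. Hence all norms are non-increasing in $a$, and in fact $\|Z'\|_{\sigma_z}<\frac13$ on the strip. By (S1) and periodicity, the lift extends to a strictly wider strip on which $\|Z'\|_{\sigma_z}\le1$. So it exists on the whole half plane, and (i) holds. The point $\theta(\sigma_z)$ is constant because its central charge is constant.

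For (ii), fix $b$. The inequality is equivalent to $\Imm(Z'(E)\overline{Z_b(E)})\ge0$, which does not involve $a$. It also says that $\kappa(E)$ lies in a convex set. Since $\kappa(E)$ is a convex combination of the values of $\kappa$ on the stable factors, it suffices to treat stable $E$. Decrease $a$ until either $a=0$ or $E$ becomes strictly semistable. In the first case Lemma~\ref{res} (i) applies. In the second case we are reduced to the stable factors of $E$ at that point. By (i), their masses are smaller than the original mass of $E$ by at least $\inf_{A\neq0}m_{\sigma_b}(A)>0$. So the process terminates. \epf

For the rest of this section we fix $\sigma\in U$. The symbols $m_a$, $\phi_a^\pm$, $\pP_a$ refer to $\sigma_{ia}$. For objects of $D(X/S)$ they do not depend on $a$, and we omit the index.

\begin{lem}\label{uni}
(i) If $a>0$ and $T_sE\in\pP([\alpha,\beta])$ for all $s\in S$, then $E\in\pP_a((\alpha-1,\beta))$.

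(ii) A point of $U$ is determined by its central charge and its image under $\theta$.
\end{lem}
\pf (i) Let $A$ be the last HN factor of $E$, of phase $\psi$, and suppose that $\psi\le\alpha-1$. The triangle $T_sE\to T_sA\to T_s(E_{>\psi})[1]$ and Lemma~\ref{res} (i) show that $T_sA\in\pP(\psi+1)$. Some $T_sA$ is non-zero. So $\kappa(A)$ is a non-zero real number, which contradicts Proposition~\ref{flow} (ii). The first HN factor is treated in the same way.

(ii) Given two such points, deform both of them to $z=i$. By Lemma~\ref{res} (i) and part (i), the two deformations satisfy the hypothesis of (S3). So they coincide, and by uniqueness of lifts the original points coincide. \epf

For products of curves, uniqueness statements of this kind appear in~\cite{LMPSZ}.

\subsection*{Phases of twists}

\begin{lem}\label{phase}
Let $a>0$ and $n\ge1$.

(i) For any $G$ we have $\phi^-_a(G\otimes L^n)\ge\phi_0^-(G)-\frac{a}{\pi n}$ and $\phi^+_a(G\otimes L^{-n})\le\phi_0^+(G)+\frac{a}{\pi n}$. In particular $G\in\pP_a([\phi^-_0(G)-1,\phi_0^+(G)+1])$.

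(ii) If $E\in\pP_a(\phi)$, then $\phi_a^-(E\otimes L^{-n})\ge\phi-1+e^{-n/a}$ and $\phi_a^+(E\otimes L^{n})\le\phi+1-e^{-n/a}$.
\end{lem}
\pf In each part we prove the first inequality. The second is dual.

(i) The phases of $G\otimes L^n$ for $\sigma_{ia}$ are those of $G$ for $\sigma_{ia-n}$. Along the path $z=-nr+iar^2$, $0\le r\le1$, the argument of the central charge of a semistable object has derivative
$$n\Imm\kappa-2ar\Ree\kappa\ \ge\ nar^2|\kappa|^2-2ar|\kappa|\ \ge\ -a/n.$$
This gives the inequality. The last assertion follows from Lemma~\ref{res} (ii) by letting $n\to\infty$.

(ii) Put $y(b)=\phi^-_{\sigma_{b+ia}}(E)-\phi+1$, so that $y(0)=1$. Away from walls we have $\dot y=-\Imm\kappa(A)/\pi$, where $A$ is the last HN factor of $E$. It suffices to show that $\Imm\kappa(A)\le\pi y/a$ when $y>0$. If $y\ge\frac12$, this follows from $|\kappa|\le1/a$. Suppose that $y\le\frac12$. We have $T_sE\in\pP(\ge\phi)$, so the triangle in the proof of Lemma~\ref{uni} gives $T_sA\in\pP([\phi,\phi+y])$. As $A$ has phase $\phi-1+y$, we obtain $\Imm\kappa(A)\le|\kappa(A)|\sin\pi y\le\pi y/a$. \epf

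We call two objects \textit{generically isomorphic} if they are isomorphic in $D(X)/D(X/S)$, which is the derived category of the generic fiber.

\begin{lem}\label{serre}
Let $G\in D(X)$ and $s\in S$. If $T_sG\in\pP(>\psi)$, then $G$ is generically isomorphic to an object of $\pP_0(>\psi)$. If $T_sG[-1]\in\pP(<\psi)$, then $G$ is generically isomorphic to an object of $\pP_0(<\psi)$.
\end{lem}
\pf We prove the first statement, the second being dual. For $n\ge0$ let
$$G_n\longrightarrow G\otimes L^n\stackrel{p_n}{\longrightarrow}Q_n$$
be the truncation triangle at $\psi$ for $\sigma$. We show that $Q_n\in D(X/S)$ for $n\gg0$.

For $x\in\R$ let $r_x(E)$ be the sum of $m_0(A)\sin\pi(x-\phi(A))$ over the HN factors $A$ of $E$ with phase in $(x-1,x]$. This is a non-negative additive function on the heart $\pP_0((x-1,x])$, evaluated on the cohomology object of $E$. So it is subadditive on triangles. If $x<\phi^-(T_sG)$, then (\ref{tri}) gives $r_x(G\otimes L^n)\le r_x(G)$. The phases of $Q_n$ lie in $[\phi_0^-(G),\psi]$, which is covered by finitely many intervals $(x-1,x)$ with $x<\phi^-(T_sG)$. Hence $m_0(Q_n)$ is bounded. By the mass-Hom bound, so is $\hom(G,Q_n)$.

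For $n\gg0$ there is therefore a non-zero section $u\in H^0(L^n)$ with $p_n\circ u=0$. Then multiplication $u\colon Q_n\otimes L^{-n}\to Q_n$ factors through $G_n\otimes L^{-n}[1]$. The latter object lies in $\pP_0(>\psi)$ by Lemma~\ref{res} (ii). So this multiplication is zero, and $Q_n$ is supported on the divisor of $u$. \epf

\subsection*{Semistable objects for a large base}
The next lemma shows that a semistable object with small $a\Imm\kappa$ has a very small restriction to a general fiber.

\begin{lem}\label{small}
Let $n\ge a>0$, and let $E$ be $\sigma_{ia}$-semistable. For all but at most $n-1$ points $s\in S$,
$$m(T_sE)\le\Bigl(\frac4n+e^{n/a}\Imm\kappa(E)\Bigr)m_a(E).$$
\end{lem}
\pf Using the action of $\C$, we may assume that $E$ has phase $0$ and mass $1$. Put $\eta=e^{-n/a}<\frac12$. Take $n$ distinct points $s_j$ and let $T=\bigoplus_jT_{s_j}E\in\pP([0,1])$. It suffices to show that $m(T)\le4+n\Imm\kappa(E)/\eta$.

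Let $T_0=T_{\le\eta/2}$, and complete $E\to T\to T_0$ to a triangle $E_1\to E\to T_0$. Then $\phi_a^+(E_1)\le0$. There is also a triangle $E\otimes L^{-n}\to E_1\to T_{>\eta/2}$. So $\phi^-_a(E_1)\ge\eta-1$ by Lemma~\ref{phase} (ii). Hence the real linear form $w\mapsto-\Imm(e^{-i\pi\eta}w)$ is non-negative on $Z_{ia}(E_1)=1-Z(T_0)$. This gives $m(T_0)\sin(\pi\eta/2)\le\sin\pi\eta$, so $m(T_0)\le2$.

Dually, using $E\to E\otimes L^n\to T$, we get $m(T_{\ge1-\eta/2})\le2$. Each remaining HN factor $A$ of $T$ has $\Imm Z(A)\ge\eta\,m(A)$, and $\Imm Z(T)=n\Imm\kappa(E)$. The claim follows. \epf

On a given finite set of fibers the restriction may be large. We remove this contribution by splitting off an object of $D(X/S)$.

\begin{lem}\label{split}
Let $B\subset S$ be a non-empty finite set and $\varepsilon>0$. For $a\gg0$, every $E\in\pP_a(\phi)$ fits into a triangle $E^\flat\to E\to Q$ with $Q$ supported over $B$, $E^\flat\in\pP_a([\phi-\varepsilon,\phi])$, and
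$$m_a(E^\flat)+m(Q)\le(1+\varepsilon)m_a(E),\qquad\sum_{s\in B}m(T_sE^\flat)\le\varepsilon\,m_a(E).$$
\end{lem}
\pf We assume again that $E$ has phase $0$ and mass $1$. Let $u\in H^0(L^k)$ be an equation of $f^{-1}(B)$, where $k=|B|$, and fix an integer $J>4/\varepsilon$. We write $o(1)$ for quantities which tend to zero as $a\to\infty$, uniformly in $E$. Since $\|Z'\|_{\sigma_{b+ia}}\le1/a$, a bounded twist by $L$ changes phases by $o(1)$.

We work in the heart $\aA=\pP_a((-\frac12,\frac12])$, on which $\ell=\Ree Z_{ia}$ is non-negative. For $0\le j\le J$ we have $E\otimes L^{-kj}\in\pP_a([-o(1),0])$. Let $I_j\subset E$ be the image in $\aA$ of $u^j\colon E\otimes L^{-kj}\to E$. Then $I_j\in\pP_a([-o(1),0])$ and $\ell(I_j)\le1$. So $m_a(I_j)=\ell(I_j)+o(1)$ and $\Imm Z_{ia}(I_j)=o(1)$. The kernel $K_j$ and the cokernel of $u^j$ are supported over $B$, by Lemma~\ref{res} (iii). The $I_j$ decrease, so we can choose $j<J$ with $\ell(I_j/I_{j+1})\le1/J$. We put $E^\flat=I_j$ and $Q=E/I_j$.

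Since $K_j\otimes L^{-k}\cong K_j$, the triangle
$$K_j\otimes L^{-k}\longrightarrow E\otimes L^{-k(j+1)}\longrightarrow I_j\otimes L^{-k}$$
is a short exact sequence in $\aA$. Hence $u\colon I_j\otimes L^{-k}\to I_j$ has image $I_{j+1}$. Its cone is $\bigoplus_{s\in B}T_sE^\flat$. Its kernel $K$ satisfies $Z_{ia}(K)=Z_{ia}(I_j/I_{j+1})+o(1)$, because $Z'(I_j)=o(1)$.

The objects $Q$ and $I_j/I_{j+1}$ have phases in $[-o(1),\frac12]$, and $K$ has phases in $(-\frac12,0]$. All three have $\Imm Z_{ia}=o(1)$. Applying the linear forms $\Ree\pm\Imm$ to their HN factors, we see that each of them has mass at most $\ell+o(1)$. Thus $m_a(E^\flat)+m(Q)\le1+o(1)$, and the cone has mass at most $2/J+o(1)$. \epf

\section{Dimension functions on $K3$ (Abelian) surfaces}

In this section $Y$ is a projective $K3$ or Abelian surface. The following notion is a variant of the cohomological length functions of~\cite{Kr} and the rank functions of~\cite{CL}. The basic example is $h=\hom(-,E)$.

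\begin{defi}
A dimension function on $D(Y)$ assigns a number $h(P)\in\R_{\ge0}$ to each isomorphism class of objects, subject to the following conditions.
\begin{itemize}
\item $h$ is additive on direct sums, and $h(P[j])=0$ for $|j|\gg0$.
\item For each triangle $P_1\to P_2\to P_3$ we have $h(P_2)\le h(P_1)+h(P_3)$.
\item $\chi_h(P)=\sum_j(-1)^jh(P[j])$ is additive on triangles.
\end{itemize}
\end{defi}
We put $|P|_h=\sum_jh(P[j])$. For a smooth projective variety $V$ and $\gG\in D(Y\times V)$, we denote by $\Psi_\gG\colon D(V)\to D(Y)$ the integral functor.

\begin{lem}\label{fam}
(i) There is a constant $C$ with $|\Psi_\gG(R)|_h\le C\operatorname{length}(R)$ for all zero dimensional sheaves $R$ on $V$.

(ii) Let $V$ be a connected curve and $t_\pm\in V$. Let $\gG_\pm\in D(Y\times V)$ be isomorphic over the generic point of $V$, and put $G_\pm^{(n)}=\Psi_{\gG_\pm}(\oO_{nt_\pm})$. Then $h(G_+^{(n)}[j])-h(G_-^{(n)}[j])$ is bounded independently of $n$ and $j$.

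(iii) There is a unique $\gamma_h\in\nN(Y)_\R$ with $\chi_h=\chi(-,\gamma_h)$.
\end{lem}
\pf (i) The objects $\gG$ with this property form a thick subcategory. It contains the external products of line bundles, and these generate $D(Y\times V)$.

(ii) If a morphism has cone $P$, then the values of $h$ on its source and target differ by at most $|P|_h$. Let $g$ be the genus of $V$. By Riemann-Roch there are non-zero maps
$$\oO_{nt_+}\longleftarrow\oO(nt_+)\longleftarrow\oO((n-g)t_+)\longrightarrow\oO(nt_-)\longrightarrow\oO_{nt_-}$$
whose cones are $\oO_V[1]$ or sheaves of length $g$. By (i), it remains to compare $\Psi_{\gG_+}$ and $\Psi_{\gG_-}$ on $\oO(nt_-)$. The objects $\gG_\pm$ are joined by a roof whose cones are supported over a finite subset of $V$. For such a cone, the value of $\Psi$ on a line bundle does not depend on the line bundle.

(iii) The object $G^{(n)}_\pm$ is an iterated extension of $n$ copies of $G^{(1)}_\pm$. Dividing by $n$ in (ii), we see that $\chi_h$ is constant in families over a connected curve. The numerically trivial classes on $Y$ are spanned over $\Q$ by differences of two points and differences of two line bundles in $\Pic^0(Y)$. So $\chi_h$ factors through $\nN(Y)$. \epf

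If $E$ is semistable of phase $\phi$, then by Serre duality $\hom(-,E)$ vanishes on $\pP(>\phi)$ and on $\pP(<\phi-2)$. We now show that these two vanishing properties alone imply the support inequality, with the same constant.

\begin{thm}\label{dim}
Let $\tau=(Z,\pP)\in\Stab^\dagger(Y)$ and $\phi\in\R$. Let $h$ be a dimension function which vanishes on $\pP(>\phi)$ and on $\pP(<\phi-2)$, and suppose that $Z(\gamma_h)\in\R e^{i\pi\phi}$. Then for every $W\colon\nN(Y)\to\C$ we have
$$|W(\gamma_h)|\le\|W\|_\tau\,|Z(\gamma_h)|.$$
\end{thm}
\pf Fix a Euclidean norm $|\cdot|$ on $\nN(Y)_\R$. Put $I=\Imm(e^{-i\pi\phi}Z)$. The hyperplane $\Pi=\ker I$ contains $\gamma_h$. The Mukai pairing on $\Pi$ has signature $(1,\rho(Y))$.

\setcounter{step}{0}
\begin{step} Reduction to a statement about cones. \end{step}
For $0<\delta<\frac12$, let $\cC_\delta$ be the closed convex cone generated by the classes of semistable objects with phase in $[\phi-\delta,\phi+\delta]$. Let $\cC=\bigcap_\delta\cC_\delta\subset\Pi$. On $\cC_\delta$ we have
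$$|W|\le\|W\|_\tau\Ree(e^{-i\pi\phi}Z)/\cos\pi\delta.$$
So $\cC$ contains no line, and it suffices to prove that $\gamma_h\in\cC$.

Let $\cC^*\subset\Pi$ be the interior of the dual cone of $\cC$. It is non-empty, and we have to show that $(u,\gamma_h)\ge0$ for all $u\in\cC^*$. By Theorem~\ref{moduli} (i), $\cC$ contains the cone $\{w\in\Pi\mid w^2>0,\ Z(w)\in\R_{>0}e^{i\pi\phi}\}$. This cone is self-dual, so it contains $\cC^*$. Fix $u\in\cC^*$, and choose $u'\in\cC^*$ linearly independent of $u$.

\begin{step} Classes near $u$ and $u'$ have no totally semistable walls near $\tau$. \end{step}
By compactness there is a $\delta$ such that $u$ and $u'$ pair positively with $\cC_\delta\setminus\{0\}$. Choose a small ball $\bB$ around $\tau$, and small disjoint open cones $\Omega\ni u$ and $\Omega'\ni u'$ in $\nN(Y)_\R$, such that the following hold for all $\tau_1=(Z_1,\pP_1)\in\bB$ and $w\in\Omega\cup\Omega'$.
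\begin{itemize}
\item $d(\tau,\tau_1)<\delta/2$, and $Z_1(w)$ has a phase within $\delta/2$ of $\phi$.
\item $w^2\ge\varepsilon|w|^2$, and $(w,c)\ge\varepsilon|w||c|$ for $c\in\cC_\delta$, where $\varepsilon>0$ is fixed.
\end{itemize}
The function $\Imm(Z_1(u')/Z_1(u))$ takes both signs on $\bB$. So after shrinking the cones we may also assume that any $p\in\Omega'$ and $q\in\Omega$ are linearly independent, and that the real hypersurface $Z_1(p)\in\R_{>0}Z_1(q)$ meets $\bB$.

If $A$ is $\tau_1$-semistable and $Z_1(A)\in\R_{>0}Z_1(w)$, then $[A]\in\cC_\delta$. So if $|w|$ exceeds a suitable constant, we have $w^2\ge6$ and $(w,[A])\ge2$ for all such $\tau_1$ and $A$. Call such a vector $w$ \textit{good} if it is integral and primitive. We always take objects of a good class to have phase near $\phi$.

By Theorem~\ref{moduli} (iii), stable objects of a good class $w$ exist at every point of $\bB$ where the lattice of classes aligned with $w$ has rank two. They remain stable in the adjacent chambers, and they form open subsets of the corresponding moduli spaces. These moduli spaces are irreducible. It follows that the finitely many spaces $M_{\tau_1}(w)$, for generic $\tau_1\in\bB$, have a dense open set of objects in common.

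\begin{step} Choice of classes. \end{step}
Write $\nN(Y)=\Z e\oplus\Lambda$ with $I(e)>0$. The rank of $\Lambda$ is at least two, and $\Pi$ projects isomorphically onto $\Lambda_\R$. For $x\in\Lambda$ choose $\hat x\in x+\Z e$ with $|I(\hat x)|\le I(e)/2$. Fix a primitive $x_0\in\Lambda$ such that the two classes
$$p_\pm=\hat x_0\mp2e$$
are good and lie in $\Omega'$. Primitive vectors have density at least $6/\pi^2>\frac12$ in every open cone of $\Lambda_\R$. So there is a sequence of vectors $x\in\Lambda$, with $x$ and $x-x_0$ both primitive, such that $v=\hat x$ satisfies $|v|\to\infty$ and $v/|v|\to u/|u|$. For large $|v|$, the classes $v$ and $q_\pm=v-p_\pm$ are good and lie in $\Omega$. By construction $I(q_+)>0>I(q_-)$.

\begin{step} The numbers $\chi(v,\gamma_h)$ are bounded above along this sequence. \end{step}
Let $\tau_1\in\bB$ be a very general point of the hypersurface on which $p_+$ and $q_+$ are aligned. By Step 2 there are $\tau_1$-stable objects $A_+$ and $B_+$ of classes $p_+$ and $q_+$. We can choose $B_+$ to be stable also in a chamber whose closure contains $\tau$. Then $B_+$ is $\tau$-semistable, and $B_+\in\pP(>\phi)$ because $I(q_+)>0$. Since $(p_+,q_+)>0$, there is a non-split extension
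$$A_+\longrightarrow G_+\longrightarrow B_+.$$
It is stable on one side of the hypersurface~\cite[Lemma 5.9]{BM1}. So $G_+$ is a point of $M_+=M_{\tau_+}(v)$ for some generic $\tau_+\in\bB$. In the same way we get $A_-\to G_-\to B_-$ with $B_-\in\pP(<\phi)$ and $G_-\in M_-=M_{\tau_-}(v)$.

The objects $A_\pm$ belong to finitely many moduli spaces which do not depend on $v$. Applying Lemma~\ref{fam} (i) to quasi-universal families, we get $|A_\pm|_h\le C$ with $C$ independent of $v$.

The spaces $M_\pm$ share a dense open subset. Its closure in $M_+\times M_-$ is irreducible and surjects onto both factors. Choose an irreducible curve in this closure which meets the open subset and contains points over $G_+$ and over $G_-$. Let $V$ be its normalization. As $\operatorname{Br}(V)=0$, we obtain families $\gG_\pm$ on $Y\times V$ which are isomorphic over the generic point, and points $t_\pm\in V$ at which their fibers are $G_\pm$.

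Now $h(B_+[j])=0$ for $j\ge0$, and $h(B_-[j])=0$ for $j\le-2$. Every even integer lies in one of these two ranges. Also $h(G_\pm^{(n)}[j])\le n\,h(G_\pm[j])$. So Lemma~\ref{fam} (ii) gives, as $n\to\infty$,
\begin{align*}
n\,\chi(v,\gamma_h)=\chi_h(G_+^{(n)})&\le\sum_{j\ge0}h(G_+^{(n)}[j])+\sum_{j\le-2}h(G_-^{(n)}[j])+O(1)\\
&\le n\,(|A_+|_h+|A_-|_h)+O(1).
\end{align*}
Hence $-(v,\gamma_h)=\chi(v,\gamma_h)\le2C$. Dividing by $|v|$ and passing to the limit, we obtain $(u,\gamma_h)\ge0$. \epf

\section{Globalization theorem for stability conditions}

\subsection*{A very general fiber}
Choose a countable field $k_0\subset\C$ over which $X$, $f$ and a set of objects spanning $\nN(X)$ are defined. Choose $s_0\in\C\subset S$ transcendental over $k_0$. Extend $s_0$ to a transcendence basis of $\C$ over $k_0$, and let $k$ be generated over $k_0$ by the other elements. Then $\C$ is an algebraic closure of $K=k(s_0)$. We identify $K$ with the function field of $\mathbb{P}^1_k$. The fiber $\iota\colon Y=X_{s_0}\hookrightarrow X$ is then $X_K\otimes_K\C$, where $X_K$ is the generic fiber of the model $X_k\to\mathbb{P}^1_k$.

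Let $\sigma\in U$. By Lemma~\ref{res} (i) and~\cite[Corollary 2.2.2]{Po}, there is a stability condition $\sigma_Y=(Z\circ\iota_*,\pP_Y)$ on $D(Y)$ with $\pP_Y(\phi)=\{P\mid\iota_*P\in\pP(\phi)\}$. This is the construction used in~\cite[Section 5]{To}. Restrictions of line bundles on $X$ generate $D(Y)$. So by adjunction $\sigma_Y$ has a mass-Hom bound, and hence the support property for $\nN(Y)$. The map $U\to\Stab(Y)$, $\sigma\mapsto\sigma_Y$, is continuous.

\begin{lem}\label{gal}
For $\sigma\in U^\circ$ we have $\sigma_Y\in\Stab^\dagger(Y)$, and $\sigma_Y$ is invariant under $\operatorname{Gal}(\C/K)$.
\end{lem}
\pf The stability condition $\sigma^0_Y$ is geometric, which gives the first claim. The form $Z\circ\iota_*$ is a linear combination of forms $\chi(\iota^*G,-)$ with $G$ defined over $k$. So it is Galois invariant. For $g\in\operatorname{Gal}(\C/K)$, the maps $\sigma\mapsto\sigma_Y$ and $\sigma\mapsto g\sigma_Y$ are therefore continuous lifts of the same family of central charges. At $\sigma^0$ both values are geometric, so they are equal. Hence the two maps agree on $U^\circ$. \epf

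\subsection*{The limit of the norms}
Fix $\sigma=(Z,\pP)\in U^\circ$ and $W\colon\nN(X)\to\C$. We put $\lambda=\|W|_{\nN(X/S)}\|_{\theta(\sigma)}$.

\begin{prop}\label{est}
For every $\eta>0$ there are $\varepsilon>0$ and $a_0>0$ with the following property. If $a\ge a_0$, and $E$ is $\sigma_{ia}$-semistable with $a\Imm\kappa(E)\le\varepsilon$, then $|W(E)|\le(\lambda+\eta)m_a(E)$.
\end{prop}
\pf Suppose not. Then there is a sequence of pairs $(a,E)$ which violate the inequality, with $a\to\infty$ and $a\Imm\kappa(E)\to0$. After shifting and passing to a subsequence, the phases of the objects $E$ converge to some $\phi$.

\setcounter{step}{0}
\begin{step} Passing to the limit. \end{step}
Consider the directed set of pairs $\nu=(B,J)$, where $B\subset S$ is a non-empty finite set and $J\ge1$ is an integer. For each $\nu$ we take a term $(a_\nu,E_\nu)$ far enough in the sequence, and we put $m_\nu=m_{a_\nu}(E_\nu)$. We apply Lemma~\ref{split}, and also Lemma~\ref{small} with $n=\lceil8Ja_\nu\rceil$. This gives a triangle $E_\nu^\flat\to E_\nu\to Q_\nu$ with $Q_\nu$ supported over $B$, and a point $s_\nu\notin B$, such that $E^\flat_\nu\in\pP_{a_\nu}([\phi-\frac1J,\phi+\frac1J])$, $a_\nu\ge J$ and
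\begin{gather}
m_{a_\nu}(E^\flat_\nu)+m(Q_\nu)\le(1+1/J)\,m_\nu,\label{e1}\\
m(T_sE_\nu^\flat)\le m_\nu/J\quad\text{for }s\in B,\label{e2}\\
a_\nu\, m(T_{s_\nu}E^\flat_\nu)\le m_\nu/J.\label{e3}
\end{gather}
All limits below are taken along an ultrafilter which contains the tails of the directed set. Define
$$h(G)=\lim\frac{\hom(G,E_\nu^\flat)}{m_\nu},\qquad\gamma=\lim\frac{[E_\nu^\flat]}{m_\nu}\in\nN(X)_\R.$$
Since $m_0\le m_{a_\nu}$, these limits are finite by the mass-Hom bound and the support property of $\sigma$. By Lemma~\ref{phase} (i) and Serre duality, $\Hom(G[j],E^\flat_\nu)$ vanishes for $j$ outside a finite set independent of $\nu$. Hence $h$ satisfies the axioms of a dimension function on $D(X)$, and $\chi_h=\chi(-,\gamma)$. By (\ref{e3}) we have $a_\nu Z'(E_\nu^\flat)/m_\nu\to0$. Therefore
\begin{equation}\label{e4}
Z(\gamma)=\lim\frac{Z_{ia_\nu}(E^\flat_\nu)}{m_\nu}=e^{i\pi\phi}\lim\frac{m_{a_\nu}(E^\flat_\nu)}{m_\nu}.
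\end{equation}

\begin{step} The function $h$ vanishes on $D(X/S)$. \end{step}
It suffices to treat the shifts of a sheaf $P$ on a fiber $X_s$. Such a sheaf is a direct summand of $T_sP$, and
$$\hom^*(T_sP,E_\nu^\flat)=\hom^*(P,T_sE_\nu^\flat)\le C_P\,m(T_sE_\nu^\flat).$$
So the claim follows from (\ref{e2}). In particular $h$ takes the same value on generically isomorphic objects.

\begin{step} If $\iota^*G$ lies in $\pP_Y(>\phi)$ or in $\pP_Y(<\phi-2)$, then $h(G)=0$. \end{step}
In the first case, by Lemma~\ref{serre} and Step 2, we may assume that $G\in\pP_0(>\phi+2\delta)$ for some $\delta>0$. Put $n=\lceil a_\nu/\delta\rceil$. Lemma~\ref{phase} (i) gives $G\otimes L^n\in\pP_{a_\nu}(>\phi+\delta)$. So $\Hom(G\otimes L^n,E^\flat_\nu)=0$ once $J>1/\delta$. Using (\ref{tri}) $n$ times at the point $s_\nu$, we get
$$\hom(G,E^\flat_\nu)\le n\hom(G,T_{s_\nu}E^\flat_\nu)\le n\,C_G\,m(T_{s_\nu}E^\flat_\nu).$$
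Hence $h(G)=0$ by (\ref{e3}).

In the second case put $G_1=G\otimes\omega_X[3]$, so that $\hom(G,E^\flat_\nu)=\hom(E_\nu^\flat,G_1)$. Since $\omega_X|_Y$ is trivial, we have $T_{s_0}G_1[-1]=\iota_*\iota^*G[2]\in\pP(<\phi)$. By Lemma~\ref{serre} we may assume that $G_1\in\pP_0(<\phi-2\delta)$. Then $\Hom(E_\nu^\flat,G_1\otimes L^{-n})=0$ for the same $n$, and we conclude as before.

\begin{step} Passing to the surface $Y$. \end{step}
Every object and every triangle of $D(X_K)$ extends to $X_k$. Taking an extension and changing the base to $\C$, we obtain from $h$ a function $h_K$ on $D(X_K)$. It is well defined by Step 2. An object $P\in D(Y)$ has a model $P_1$ over a finite extension $K_1$ of $K$. Let $p\colon X_{K_1}\to X_K$ be the projection, and put
$$h_Y(P)=h_K(p_*P_1)/[K_1:K].$$
This number does not change when $K_1$ is enlarged. Isomorphisms and triangles also descend to finite extensions. So $h_Y$ is a well defined dimension function on $D(Y)$. The pull-back of $p_*P_1$ to $Y$ is a direct sum of Galois conjugates of $P$. By Lemma~\ref{gal} and Step 3, $h_Y$ vanishes on $\pP_Y(>\phi)$ and on $\pP_Y(<\phi-2)$.

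If $G\in D(X)$ is defined over $k$, then $h(G)=h_Y(\iota^*G)$. So $\chi(G,\gamma)=\chi(\iota^*G,\gamma_{h_Y})$. Such objects span $\nN(X)$, hence $\gamma=\iota_*\gamma_{h_Y}$. By (\ref{e4}), Theorem~\ref{dim} applies to $\sigma_Y$ and $h_Y$. It gives
$$|W(\gamma)|\le\|W\circ\iota_*\|_{\sigma_Y}|Z(\gamma)|\le\lambda|Z(\gamma)|.$$
We also have $|W(Q_\nu)|\le\lambda\,m(Q_\nu)$. Together with (\ref{e1}) and (\ref{e4}), this shows that $\lim|W(E_\nu)|/m_\nu\le\lambda$. This is a contradiction. \epf

\begin{thm}\label{norm}
The identity (\ref{key}) holds, that is, $\|W\|_{\sigma_{ia}}\to\lambda$ as $a\to\infty$.
\end{thm}
\pf Clearly $\|W\|_{\sigma_{ia}}\ge\lambda$. Take $\eta,\varepsilon,a_0$ as in Proposition~\ref{est}. We always have $|W|\le\|W\|_\sigma m_a$. So for $a\ge a_0$, every $\sigma_{ia}$-semistable object $A$ satisfies
$$|W(A)|\le\Bigl(\lambda+\eta+\frac{\|W\|_\sigma}{\varepsilon}\,a\Imm\kappa(A)\Bigr)m_a(A).$$
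We sum over the HN factors of an arbitrary object $E$ and use (\ref{dm}). For almost all $a\ge a_0$ we get
$$|W(E)|\le(\lambda+\eta)m_a(E)+\frac{\|W\|_\sigma}{\varepsilon}\,a\frac{d}{da}m_a(E).$$
Now integrate against $da/a$ over $[a_0,a_1]$. As $m_a(E)$ is non-decreasing, this gives
$$\|W\|_{\sigma_{ia_1}}\le\lambda+\eta+\frac{\|W\|_\sigma}{\varepsilon\log(a_1/a_0)}.$$
Let $a_1\to\infty$, and then $\eta\to0$. \epf

\subsection*{Proof of Theorem~\ref{main}}
Let $\Sigma$ be the space of pairs $(\tau,Z)$, where $\tau\in\Stab^\circ(X/S)$ and $Z\colon\nN(X)\to\C$ extends the central charge of $\tau$. It is an affine bundle over $\Stab^\circ(X/S)$. By (S1) and Lemma~\ref{uni}, the map $\sigma\mapsto(\theta(\sigma),Z)$ identifies $U^\circ$ with an open subset of $\Sigma$. By Proposition~\ref{flow}, this subset is preserved by the flow $(\tau,Z)\mapsto(\tau,Z_{ia})$, $a\ge0$.

Let $\sigma=(Z,\pP)\in U^\circ$, and let $W\colon\nN(X)\to\C$ satisfy $\|W|_{\nN(X/S)}\|_{\theta(\sigma)}<\frac12$. The forms $Z'$ and $W'$ vanish on $\nN(X/S)$. So Theorem~\ref{norm} shows that for $a\gg0$
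$$\|W\|_{\sigma_{ia}}<\tfrac12,\qquad\|Z'\|_{\sigma_{ia}}+\|W'\|_{\sigma_{ia}}<\tfrac18.$$
By Lemma~\ref{def}, the segment $Z_{ia}+tW$, $0\le t\le1$, lifts to a path starting at $\sigma_{ia}$, and the norm of $(Z_{ia}+tW)'=Z'+tW'$ stays below $\frac14$ on it. By Lemma~\ref{U} the path stays in $U^\circ$. We draw two conclusions.

First, if $\tau\in\theta(U^\circ)$, then $\theta(U^\circ)$ contains every linear deformation of $\tau$ by a form of norm less than $\frac12$. As the norms are continuous in $\tau$, the set $\theta(U^\circ)$ is open and closed. So it is all of $\Stab^\circ(X/S)$.

Second, if $W$ vanishes on $\nN(X/S)$, then $W'=0$ and $Z_{ia}+W=(Z+W)_{ia}$. Hence every point of $\Sigma$ flows into $U^\circ$. Since $U^\circ$ is open and preserved by the flow, a compact set flows into it in bounded time. With Lemma~\ref{uni}, this proves (i).

If $\sigma\in U$ and $\theta(\sigma)\in\Stab^\circ(X/S)$, then $\sigma_{ia}\in U^\circ$ for $a\gg0$ by (i). Hence $\sigma\in U^\circ$. Finally, the flow shows that all relative homotopy groups of the pair $(\Sigma,U^\circ)$ vanish. Both spaces are connected manifolds, so the inclusion is a homotopy equivalence. This proves (ii). \epf

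\begin{cor}\label{BG}
For $(\tau,Z)$ as in Theorem~\ref{main}, there is a constant $c$ with the following property. If $0\neq E\in D(X)$, and all $T_sE$ are $\tau$-semistable of one phase, then
$$\Imm\frac{Z(E)}{Z(T_sE)}<c.$$
\end{cor}
\pf Let $\phi$ be the phase. Take $a$ and $\sigma$ as in Theorem~\ref{main} (i), and put $c=a+1$. By Lemma~\ref{uni} (i), the phases of $E$ for $\sigma_i$ lie in $(\phi-1,\phi)$. Hence $\Imm(Z_{ic}(E)/Z'(E))<0$. \epf

For the usual central charges and $0<\phi<1$, this is an upper bound for $\ch_3(E)$. The constant $c$ does not depend on the class of $E$.

\section{Stability conditions for $K3$ fibered Calabi-Yau threefolds}

In this section we assume $(\star)$.

\subsection*{The period domain}
Let $\pi\colon\widetilde X_s\to X_s$ be the minimal resolution of a fiber. It is a $K3$ surface. By the Hodge index theorem, pulling back divisors from $X$ gives an isometric embedding $M\subset\nN(\widetilde X_s)$ with negative definite orthogonal complement. By adjunction, the class in $\nN(X)$ of the push-forward of $P\in D(\widetilde X_s)$ determines, and is determined by, the orthogonal projection of the Mukai vector of $P$ to $M_\Q$. We thus obtain an isomorphism $v\colon\nN(X/S)_\Q\to M_\Q$. We write
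$$v(E)=(r,l,n)\in\Z\oplus N^\vee\oplus\Z,$$
and we identify central charges with vectors of $M_\C$ by the Mukai pairing.

Consider the vectors of $M_\C$ whose real and imaginary parts span a positive definite plane. Let $\pP^+(X/S)$ be the component of this set which contains $e^{i\omega}$ for ample $\omega$. Let $\Delta$ be the set of those projections $\delta\in M_\Q$ of $(-2)$-classes of the lattices $\nN(\widetilde X_s)$, $s\in S$, which satisfy $\delta^2<0$. We put
$$\pP_0^+(X/S)=\pP^+(X/S)\setminus\bigcup_{\delta\in\Delta}\delta^\perp.$$
The elements of $\Delta$ lie in $M^\vee$ and satisfy $\delta^2\ge-2$. So the union is locally finite.

\begin{lem}\label{mukai}
Let $E$ be stable for some point of $\Stab(X/S)$. Then $v(E)$ is the projection of a class of square at least $-2$ on some $\widetilde X_s$. In particular $v(E)^2\ge0$ or $v(E)\in\Delta$.
\end{lem}
\pf We have $\Hom(E,E)=\C$ and $\Hom(E,E[j])=0$ for $j<0$. So $E$ is supported on one fiber $i\colon X_s\hookrightarrow X$, and a local parameter at $s$ acts on $E$ by zero. Hence $P_0=i^*E$ satisfies $i_*P_0\cong E\oplus E[1]$.

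Given $P_k$ with $i_*P_k\cong E\oplus E[2k+1]$, let $P_{k+1}$ be the cone of the map $i^*E[2k+1]\to P_k$ adjoint to the inclusion of the second summand. Then $i_*P_{k+1}$ is the cone of a map $E[2k+2]\to E$, so it is $E\oplus E[2k+3]$. Truncating $P_k$ for large $k$, we find $P\in D(X_s)$ with $i_*P\cong E$. The triangle $P[1]\to i^*i_*P\to P$ and ascending induction on $j$ show that $\Hom(P,P[j])$ injects into $\Hom(E,E[j])$ for $j\le0$.

We lift $P$ to $\widetilde X_s$ by an intermediate extension. Let $C$ be the cone of $\pi^*P\to\pi^!P$. Then $\pi_*C=0$. The fibers of $\pi$ have dimension at most one, so $\pi_*$ also kills the standard truncations $C^{<0}$ and $C^{\ge0}$~\cite[Lemma 3.1]{Br0}. The octahedral axiom gives an object $\widetilde P$ and triangles
$$\pi^*P\longrightarrow\widetilde P\longrightarrow C^{<0},\qquad\widetilde P\longrightarrow\pi^!P\longrightarrow C^{\ge0}.$$
They show that $\widetilde P$ is bounded and coherent, and that $\pi_*\widetilde P\cong P$. The second triangle gives $\Hom(C^{<0},\widetilde P[j])=0$ for $j\le1$. The first then gives $\Hom(\widetilde P,\widetilde P[j])\cong\Hom(P,P[j])$ for $j\le0$. By Serre duality $\chi(\widetilde P,\widetilde P)\le2$. \epf

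\noindent\textit{Proof of Theorem~\ref{cover}}. By Theorem~\ref{main} and Lemma~\ref{gal}, the central charge of a point of $\Stab^\circ(X/S)$ is also that of a point of $\Stab^\dagger(Y)$. So it lies in $\pP^+(X/S)$. As in~\cite[Lemma 8.1]{Br2}, on a compact subset of $\pP_0^+(X/S)$ there is a uniform bound $|w|\le C|Z(w)|$ for all $w$ with $w^2\ge0$ or $w\in\Delta$. By Lemma~\ref{mukai} and (S1), every path in $\pP_0^+(X/S)$ lifts to $\Stab(X/S)$, from any given initial point. So the central charge is a covering map over the connected set $\pP_0^+(X/S)$. This set is dense in $\pP^+(X/S)$, so it meets the image of $\Stab^\circ(X/S)$, and hence is contained in it. The last assertion follows from Theorem~\ref{main} (i). \epf

\subsection*{Geometric stability conditions}
We adapt the arguments of~\cite[Sections 10, 11 and 14]{Br2} to $D(X/S)$. For $\beta,\omega\in N_\R$ with $\omega$ relatively ample, and for $\alpha\in\R$, put
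$$Z_{\alpha,\beta,\omega}(r,l,n)=\alpha r-e+id,\qquad e=n-\beta\cdot l+\tfrac12r\beta^2,\quad d=\omega\cdot(l-r\beta).$$
This central charge lies in $\pP^+(X/S)$ exactly when $\alpha>0$. If $(r,l,n)^2\ge-2$, then the Hodge index theorem gives
\begin{equation}\label{hodge}
2re\le d^2/\omega^2+2.
\end{equation}

\begin{lem}\label{geom}
(i) Every geometric point of $\theta(U)$ lies in $\Stab^\circ(X/S)$.

(ii) Fix a polarization $H$ and a class in $\nN(X/S)$. There is a point of $\Stab^\circ(X/S)$ for which all $H$-Gieseker stable sheaves of this class in $D(X/S)$ are stable of one phase.
\end{lem}
\pf Let $\tau=(Z,\pP)\in\Stab(X/S)$ be geometric. Let $A$ be stable with phase in $(0,1]$, and not a skyscraper sheaf. By Serre duality on $X$, the group $\Hom(A,\oO_x[j])$ vanishes unless $0\le j\le2$. If the phase is one, it also vanishes for $j=0$. So $A$ is locally a complex of free sheaves in degrees $[-2,0]$, or in degrees $[-2,-1]$ if the phase is one. As $A$ is supported on fibers, $H^{-2}(A)=0$, and $H^{-1}(A)$ has no non-zero subsheaf of dimension at most one.

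It follows that $\pP((0,1])$ is a tilt of the category of sheaves in $D(X/S)$, and that the sheaves in $\pP(1)$ are zero dimensional. The torsion free class therefore consists of the pure two dimensional sheaves all of whose subsheaves have $\Imm Z\le0$. So the heart depends only on $\Imm Z$, and $\tau$ is determined by $Z$.

Moreover $\Imm Z(\oO_C)>0$ for every curve $C$ in a fiber. Being geometric is an open condition, so the divisor part of $\Imm Z$ is relatively ample. After rescaling, and adding a real multiple of $\Imm Z$ to $\Ree Z$, we have $Z=Z_{\alpha,\beta,\omega}$. If $\tau=\theta(\sigma)$ with $\sigma\in U$, then $\sigma_Y$ is geometric, and so $\alpha>0$.

(i) Perturb $\tau$ so that $d$ vanishes on no non-zero rational pair $(r,l)$. Then increase $\alpha$ until $\alpha>1$. This path lies in $\pP_0^+(X/S)$, so it lifts. On the lift, a stable factor of a semistable $\oO_x$ has $d=0$. Its class is then a positive integral multiple of $[\oO_x]$. So $\oO_x$ stays stable.

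Next consider the convex region $\alpha>1$, with $\beta$ arbitrary and $\omega$ relatively ample. Let $(r,l,n)$ be the projection of a class $(r,\tilde l,n)$ of square at least $-2$, and suppose that $d=0$. If $r\ne0$, then $\Ree Z$ is non-zero and has the sign of $r$, by (\ref{hodge}). If $r=0$, then $\tilde l$ or $-\tilde l$ is effective or zero, and it is orthogonal to $\omega$. So it is contracted by $\pi$, and $l=0$. Hence the region lies in $\pP_0^+(X/S)$. In this region the stable factors of a semistable $\oO_x$ have $r\le0$. Their ranks add up to zero, so they all have $r=0$ and $l=0$, and $\oO_x$ is stable.

So lifts of paths in this region stay geometric. Thus there is exactly one geometric point over each central charge of the region, and these points form a connected set. We have joined $\tau$ to this set, and the same argument applies to $\theta(\sigma^0)$.

(ii) We may assume that the sheaves $E$ in question have positive dimension. Take $\omega=H$, and let $\beta$ be a rational multiple of $H$ with $d(E)>0$. Then $E$ lies in the heart, which does not depend on $\alpha>1$. Suppose that $E$ is not stable. Then it has a proper stable subobject $A$ of phase at least that of $E$. The object $A$ is a sheaf with $0<d(A)\le d(E)$, so $d(A)$ takes finitely many values. The inequality of phases reads
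$$\alpha\Bigl(\frac{r(A)}{d(A)}-\frac{r(E)}{d(E)}\Bigr)\le\frac{e(A)}{d(A)}-\frac{e(E)}{d(E)}.$$
The kernel of the sheaf map $A\to E$ lies in the torsion free class. By the slope semistability of $E$, the expression in brackets is non-negative, and it is positive if the kernel is non-zero.

When that expression is positive, it is bounded below by a positive constant, and $e(A)$ is bounded above by Lemma~\ref{mukai} and (\ref{hodge}). This is impossible once $\alpha$ exceeds a bound depending only on the class of $E$. So the expression vanishes and $A$ is a proper subsheaf. The inequality then contradicts Gieseker stability. \epf

\subsection*{Proof of Theorem~\ref{FM}}
We first check that $\widehat X$ satisfies $(\star)$. Its canonical bundle is trivial, and base change gives $D(\widehat X_s)\cong D(X_s)$ for all $s$. A surface with hypersurface singularities has at worst rational double points if and only if the idempotent completion of its singularity category has finitely many indecomposable objects~\cite{Or,BGS}. So this property passes from $X_s$ to $\widehat X_s$.

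By Lemma~\ref{geom} (ii), there is a $\tau\in\Stab^\circ(X/S)$ for which all $\Phi(\oO_x)$ are stable of one phase. Using the action of $\C$, we may assume that this phase is one. By Theorem~\ref{main} we have $\tau=\theta(\sigma)$ for some $\sigma\in U^\circ\subset\Stab^\dagger(X)$.

The equivalence $\Phi$ commutes with $\otimes L$ and preserves mass-Hom bounds. So $\Phi^{-1}\sigma$ lies in the set $U$ defined for $\widehat X$. Its restriction $\Phi^{-1}\tau$ is geometric, and therefore lies in $\Stab^\circ(\widehat X/S)$ by Lemma~\ref{geom} (i). Now Theorem~\ref{main} (ii) for $\widehat X$ shows that $\Phi^{-1}\sigma\in\Stab^\dagger(\widehat X)$. Hence $\Phi$ identifies the two components. \epf

\end{document}
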